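\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\begin{center}
{\LARGE The slice rank of 3-tensors under generic restriction}

\vspace{9mm}
{\large Claude. Autonomous unpublished manuscript}

\vspace{9mm}
{\large\bf Abstract}
\end{center}

\noindent
Works of Karam, Bri\"et--Castro-Silva, Draisma--Karam and Methawisal study how much of the slice rank or partition rank of a tensor survives in a subtensor. For linear restrictions, a result of Christandl--Gesmundo--Zuiddam shows that a 3-tensor of slice rank two restricts to a $2\times2\times2$ tensor of slice rank two. We prove this for every rank: over any infinite field, a 3-tensor of slice rank $r$ restricts to an $r\times r\times r$ tensor of slice rank $r$. Hence set-theoretic equations for slice rank at most $r$ are inherited from format $(r+1)\times(r+1)\times(r+1)$, which is optimal. We also show that the restriction statement fails in every order at least five.

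\vspace{1em}
2020 Math.~Subj.~Class.: (primary) 15A69, (secondary) 14N07, 15A03

\section{Introduction}

A matrix of rank $r$ has an invertible $r\times r$ submatrix. The corresponding statement for the slice rank of Tao \cite{Tao} is false: Gowers found a tensor of slice rank four in which every $4\times4\times4$ subtensor has slice rank at most three \cite[Proposition~2.1]{Karam}. However, slice rank does not depend on coordinates, so it is natural to allow restrictions to arbitrary subspaces. Does a tensor of slice rank $r$ then have a restriction of format $r\times\dots\times r$ and slice rank $r$? If not, how large must the format be?

\paragraph{Coordinate restrictions.}
Karam \cite{Karam} proved, for a class of ranks that includes slice rank, that a tensor of sufficiently large rank has a subtensor of bounded size and rank at least $r$. Draisma and Karam \cite{DK} obtained polynomial bounds for partition rank, and Bri\"et and Castro-Silva \cite{BC} treated random subtensors. Recently Methawisal \cite{Met} proved that a 3-tensor of slice rank $r$ has an $r\times r\times r$ subtensor of slice rank greater than $r/11$, with similar linear bounds in every order. All of these statements allow the rank to drop.

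\paragraph{Linear restrictions.}
Over an algebraically closed field, the tensors of slice rank at most $r$ form a variety \cite{ST}. Its equations were studied by Bl\"aser, Ikenmeyer, Lysikov, Pandey and Schreyer \cite{BILPS}. Draisma's Noetherianity theorem \cite{Draisma} implies that membership in this variety is decided by restrictions to subspaces of some dimension that depends only on $r$ and the order. The problem is to determine that dimension. Flavi, Gesmundo, Oneto and Ventura \cite{FGOV} discuss this problem for several families of varieties and point out that few explicit bounds are known. They prove that fourteen variables suffice for cubic polynomials of slice rank two. Christandl, Gesmundo and Zuiddam \cite{CGZ} solved it for tensors of partition rank one, which in order three are the tensors of slice rank one.

\paragraph{New results and methods.}
We solve the problem for 3-tensors of every slice rank. Over any infinite field, a 3-tensor of slice rank $r$ has an $r\times r\times r$ restriction of slice rank $r$ (Theorem~\ref{thm:main}). The same holds over finite fields that are large in terms of $r$, and sides of length $O(r\log r)$ suffice over all finite fields (Theorem~\ref{thm:finite}). In every order at least five, sides of length $\lfloor 10r/9\rfloor$ can be necessary (Theorem~\ref{thm:higher}). We do not determine the exact answer over small finite fields or in orders greater than three.

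The difficulty is that minimal slice decompositions move in families. For example, the $3\times3$ determinant has slice rank three and vanishes on $H\times H\times H$ for every plane $H$. We prove that the linear forms on one factor that occur in such decompositions always lie in a variety of dimension at most $r$. The main step is that the slice rank of a bilinear map is at most the dimension of its image. This step uses the first-order argument for matrices of bounded rank that goes back to Flanders \cite{Flanders}. Adiprasito, Kazhdan and Ziegler \cite{AKZ} and Cohen and Moshkovitz \cite{CM} used tangent space arguments of this kind to bound slice rank by geometric rank.

\section{Restrictions that preserve slice rank}

We first fix notation, then record the two closest earlier results and state ours.

\subsection{Basic definitions}

Let $\F$ be a field with algebraic closure $\K$. All vector spaces are finite-dimensional, and we write $V_\K=V\otimes_\F\K$. A \emph{$k$-tensor} is a multilinear form $T\colon V_1\times\dots\times V_k\to\F$. Its \emph{format} is $\dim V_1\times\dots\times\dim V_k$. A \emph{restriction} of $T$ is a tensor $T\circ(\pi_1\times\dots\times\pi_k)$, where the $\pi_i\colon\F^{m_i}\to V_i$ are linear maps.

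The \emph{slice rank} $\SR(T)$ is the least number of terms needed to write $T$ as a sum of products, each consisting of a linear form in one argument and a multilinear form in the others. It is always taken over $\F$. Call a tuple of subspaces $W_i\subseteq V_i$ \emph{null} if $T$ vanishes on $W_1\times\dots\times W_k$, and call $\sum_i\codim W_i$ its \emph{cost}. The slice rank equals the least cost of a null tuple \cite{ST}. Null tuples of this cost are called \emph{optimal}.

Restriction does not increase slice rank. Restriction to subspaces of total codimension $c$ lowers it by at most $c$. We have $\SR(T)\le\dim V_i$ for every $i$, and we call $T$ \emph{full} if $\SR(T)=\dim V_1$. It follows that a full tensor stays full when $V_1$ is replaced by a subspace.

For $r\ge1$, let $N_k(r,\F)$ be the least $n$ such that every $k$-tensor over $\F$ of slice rank $r$ has a restriction of format $n\times\dots\times n$ and slice rank $r$. Clearly $N_k(r,\F)\ge r$, and equality holds for $k=2$.

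\subsection{Previously known bounds}

In order three, the result of \cite{CGZ} reads as follows.

\begin{theorem}[{\cite[Proposition~3.1]{CGZ}}]\label{thm:cgz}
Over an algebraically closed field, if a 3-tensor has slice rank at least two, then its generic $2\times2\times2$ restriction has slice rank two.
\end{theorem}

For arbitrary rank, a constant fraction can be kept, even by selecting coordinates.

\begin{theorem}[{\cite[Theorem~3.8]{Met}}]
Over any field, a 3-tensor of slice rank at least $r\ge1$ has an $r\times r\times r$ coordinate subtensor of slice rank greater than $r/11$.
\end{theorem}

Our proofs use neither result.

\subsection{New results}

Our main theorem extends Theorem~\ref{thm:cgz} to all ranks and formats.

\begin{theorem}\label{thm:main}
Let $T$ be a 3-tensor over an infinite field $\F$, and let $m_1,m_2,m_3\ge1$. Then $T$ has a restriction $S$ of format $m_1\times m_2\times m_3$ with
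\[
\SR(S)=\min\{\SR(T),m_1,m_2,m_3\}.
\]
In particular $N_3(r,\F)=r$ for every $r$. If $\F$ is algebraically closed, the formula holds for all $(\pi_1,\pi_2,\pi_3)$ in a nonempty Zariski open set.
\end{theorem}

This reduces the search for set-theoretic equations of slice rank varieties to one format per rank.

\begin{corollary}\label{cor:equations}
Let $\F$ be algebraically closed. Suppose that the polynomials $f_1,\dots,f_h$ cut out the tensors of slice rank at most $r$ in format $(r+1)\times(r+1)\times(r+1)$. Then a 3-tensor $T$ of any format has slice rank at most $r$ if and only if
\[
f_j\bigl(T\circ(\pi_1\times\pi_2\times\pi_3)\bigr)=0
\]
for all $j$ and all linear maps $\pi_i\colon\F^{r+1}\to V_i$.
\end{corollary}

\begin{proof}
If $\SR(T)\le r$, the same holds for every restriction. Otherwise Theorem~\ref{thm:main} gives a restriction of the stated format with slice rank $r+1$.
\end{proof}

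None of the three dimensions can be lowered, because a tensor with a side of length $r$ has slice rank at most $r$. The next two theorems concern the hypotheses on the field and on the order.

\begin{theorem}\label{thm:finite}
Let $r\ge1$. For every finite field $\F_q$,
\[
N_3(r,\F_q)\le r\lceil5\ln(2r)\rceil+1.
\]
Moreover, there is a number $q_0(r)$ such that $N_3(r,\F_q)=r$ whenever $q\ge q_0(r)$.
\end{theorem}

\begin{theorem}\label{thm:higher}
Let $r\ge1$.
\begin{enumerate}
\item[\upshape(a)] If $k\ge3$ and $\F$ is infinite, then $N_k(r,\F)\le\lfloor(r+1)^2/4\rfloor$.
\item[\upshape(b)] If $k\ge5$ and $\F$ is any field, then $N_k(r,\F)\ge\lfloor10r/9\rfloor$.
\end{enumerate}
\end{theorem}

\section{Preliminary results}

The proof of Theorem~\ref{thm:main} has three ingredients, which we treat in turn.

\subsection{Hyperplanes that lower the slice rank}

For a $k$-tensor $T$, define
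\[
L(T)=\bigcup W_1^\perp\ \subseteq V_1^*,
\]
where the union runs over all optimal null tuples $(W_1,\dots,W_k)$. Note that $0\in L(T)$.

\begin{lemma}\label{lem:hyperplane}
Let $u\in V_1^*$ be nonzero. Replacing $V_1$ by $\ker u$ lowers the slice rank of $T$ if and only if $u\in L(T)$.
\end{lemma}

\begin{proof}
The null tuples of the restricted tensor are the null tuples of $T$ with $W_1\subseteq\ker u$. The cost of such a tuple for the restricted tensor is one less than its cost for $T$. So the slice rank drops exactly when one of these tuples is optimal for $T$.
\end{proof}

A null tuple $(W_1,\dots,W_k)$ gives a well-defined \emph{induced tensor}
\[
\overline T\colon(V_1/W_1)\times W_2\times\dots\times W_k\to\F.
\]

\begin{lemma}\label{lem:full}
If the null tuple is optimal, then $\overline T$ is full.
\end{lemma}

\begin{proof}
Let $(W_1'/W_1,W_2',\dots,W_k')$ be a null tuple for $\overline T$ of cost $c$. Then $(W_1',\dots,W_k')$ is null for $T$ and has cost $c+\sum_{i\ge2}\codim W_i$. Optimality gives $c\ge\codim W_1$.
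\end{proof}

\subsection{Slice rank and the image of a bilinear map}

A 3-tensor $T\colon A\times B\times C\to\F$ defines a bilinear map
\[
\mu_T\colon B\times C\to A^*,\qquad(b,c)\mapsto T(\cdot,b,c).
\]
We use the same name for its extension to $\K$. Its differential at $p=(b,c)$ sends $(b',c')$ to $T(\cdot,b,c')+T(\cdot,b',c)$. The transpose of this differential is
\[
\Phi_p\colon A\to B^*\oplus C^*,\qquad a\mapsto\bigl(T(a,\cdot,c),\,T(a,b,\cdot)\bigr).
\]
The map $\Phi_p$ depends linearly on $p\in B\oplus C$.

\begin{lemma}\label{lem:image}
Let $\F$ be infinite. Then
\[
\SR(T)\le\max_{p\in B\oplus C}\rank\Phi_p.
\]
In particular, if $T$ is full, then $\mu_T(B_\K\times C_\K)$ is Zariski dense in $A_\K^*$.
\end{lemma}

\begin{proof}
Let $j$ be the maximum. Among all pairs $(p,a)$ with $\rank\Phi_p=j$ and $a\in\ker\Phi_p$, choose one for which the rank $\rho$ of the bilinear form $T(a,\cdot,\cdot)$ is largest. Let $B_0\subseteq B$ and $C_0\subseteq C$ be the left and right kernels of this form. Each has codimension $\rho$. Put
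\[
A_0=\{a'\in A: T(a',B_0,C_0)=0\}.
\]
The triple $(A_0,B_0,C_0)$ is null. To see that its cost is at most $j$, we must prove
\begin{equation}\label{eq:A0}
\dim A_0\ge(\dim A-j)+2\rho.
\end{equation}

Let $R\subseteq\F(t)$ be the local ring of rational functions that are defined at $t=0$. For $p'\in B\oplus C$, a \emph{lift along $p'$} is a vector
\[
a(t)=a+ta_1+O(t^2)\in A\otimes R
\qquad\text{with}\qquad
\Phi_{p+tp'}(a(t))=0.
\]
Lifts exist along every $p'$. Indeed, the minors of size $j+1$ of $\Phi_{p+tp'}$ vanish at every $t\in\F$, so they vanish identically. Some minor of size $j$ is a unit of $R$. Invertible row and column operations over $R$ therefore bring the matrix to the form $\left(\begin{smallmatrix}I_j&0\\0&0\end{smallmatrix}\right)$, and every kernel vector at $t=0$ extends to a kernel vector over $R$.

We claim that $a_1\in A_0$ for every lift. For all but finitely many $\tau\in\F$, the vector $a(\tau)$ is defined, the map $\Phi_{p+\tau p'}$ has rank $j$, and $a(\tau)$ lies in its kernel. By the choice of $\rho$, the form $T(a(\tau),\cdot,\cdot)$ then has rank at most $\rho$. Hence $T(a(t),\cdot,\cdot)$ has rank at most $\rho$ over $\F(t)$. Choose $\beta_1,\dots,\beta_\rho\in B$ and $\gamma_1,\dots,\gamma_\rho\in C$ with $T(a,\beta_i,\gamma_l)=\delta_{il}$. For any $\beta_0\in B_0$ and $\gamma_0\in C_0$, consider the matrix $\bigl(T(a(t),\beta_i,\gamma_l)\bigr)_{0\le i,l\le\rho}$. Its row and column with index $0$ are divisible by $t$, so
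\[
0=\det\bigl(T(a(t),\beta_i,\gamma_l)\bigr)_{0\le i,l\le\rho}=t\,T(a_1,\beta_0,\gamma_0)+O(t^2).
\]
This proves the claim.

We apply the claim twice. First, if $a'\in\ker\Phi_p$, then $a+ta'$ is a lift along $0$. Thus $A_0$ contains $\ker\Phi_p$, which has dimension $\dim A-j$. Second, take a lift along an arbitrary $p'=(b',c')$. The coefficient of $t$ in its defining equation gives
\[
\Phi_p(a_1)=-\Phi_{p'}(a)=-\bigl(T(a,\cdot,c'),\,T(a,b',\cdot)\bigr).
\]
As $b'$ and $c'$ vary independently, the right-hand side fills a space of dimension $2\rho$. So $\dim\Phi_p(A_0)\ge2\rho$, and \eqref{eq:A0} follows by rank--nullity.

If $T$ is full, we get $j=\dim A$. The differential of $\mu_T$ is then surjective at some point, so $\mu_T$ is dominant.
\end{proof}

\subsection{Points with large fibres}

The last ingredient is a standard dimension count, valid in every characteristic.

\begin{lemma}\label{lem:fibres}
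Let $f\colon\K^N\to\K^n$ be a polynomial map and let $e\ge0$. Let $Z_e(f)$ be the set of points whose fibre is nonempty and has dimension at least $N-e$. Then the Zariski closure of $Z_e(f)$ has dimension at most $e$.
\end{lemma}

\begin{proof}
Let $Z$ be an irreducible component of the closure, so that $Z_e(f)\cap Z$ is dense in $Z$. Apply the theorem on the dimension of general fibres to each irreducible component of $f^{-1}(Z)$. This gives a dense open subset of $Z$ over which every nonempty fibre has dimension at most $N-\dim Z$. That subset meets $Z_e(f)$, so $\dim Z\le e$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $\F$ be infinite and let $T\colon A\times B\times C\to\F$ have slice rank $r$.

\begin{lemma}\label{lem:dimension}
The Zariski closure of $L(T)$ in $A_\K^*$ has dimension at most $r$.
\end{lemma}

\begin{proof}
Let $(A',B',C')$ be an optimal null triple with codimensions $x,y,z$, so that $x+y+z=r$. Put $U=(A')^\perp=(A/A')^*$. The map $\mu_T$ restricts to
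\[
\mu_{\overline T}\colon B'_\K\times C'_\K\to U_\K,
\]
and this restriction has dense image by Lemmas~\ref{lem:full} and~\ref{lem:image}. Each of its nonempty fibres is defined by $x$ equations, so it has dimension at least
\[
\dim B'+\dim C'-x=\dim B+\dim C-r.
\]
These fibres are contained in fibres of $\mu_T$. Thus a dense subset of $U_\K$ lies in $Z_r(\mu_T)$, and all of $U$ lies in the closure of $Z_r(\mu_T)$. This closure does not depend on the optimal triple, and it has dimension at most $r$ by Lemma~\ref{lem:fibres}.
\end{proof}

\begin{lemma}\label{lem:cube}
There are subspaces of $A$, $B$ and $C$, each of dimension $r$, on which $T$ has slice rank $r$.
\end{lemma}

\begin{proof}
Suppose that $\dim A>r$. Since $\F$ is infinite, $A^*$ is Zariski dense in $A_\K^*$. By Lemma~\ref{lem:dimension} there is a linear form $u\in A^*\setminus L(T)$. By Lemma~\ref{lem:hyperplane}, replacing $A$ by $\ker u$ preserves the slice rank. The same argument applies to $B$ and $C$. Repeat until all three dimensions equal $r$.
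\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=\min\{r,m_1,m_2,m_3\}$. Lemma~\ref{lem:cube} gives a full restriction of format $r\times r\times r$. Restricting its first factor to a subspace of dimension $s$ gives a tensor of slice rank $s$. A second application of Lemma~\ref{lem:cube} gives an $s\times s\times s$ restriction of slice rank $s$, which we pad with zeros to obtain $S$.

Now let $\F$ be algebraically closed. The tensors of slice rank less than $s$ form a closed set \cite{ST}. Hence the maps $(\pi_1,\pi_2,\pi_3)$ that give slice rank at least $s$ form an open set, which we have shown to be nonempty. No restriction of this format has slice rank greater than $s$.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}

Over $\F_q$ we count points in place of dimensions. The \emph{analytic rank} of a 3-tensor is
\[
\AR(T)=-\log_q\Pr_{a,b}\bigl[T(a,b,\cdot)=0\bigr]
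=-\log_q\mathbb{E}_b\,q^{-\rank T(\cdot,b,\cdot)},
\]
where $a$ and $b$ are uniform and independent. We use the known inequality $\SR(T)\le5\AR(T)$, valid over every finite field; see \cite{AKZ}, and \cite[Corollary~1.5]{MZ} for the constant $3+2/(q-1)$. Together with Jensen's inequality it gives
\begin{equation}\label{eq:average}
\SR(T)\le5\,\mathbb{E}_b\rank T(\cdot,b,\cdot).
\end{equation}

\begin{lemma}\label{lem:count}
Let $T\colon A\times B\times C\to\F_q$ have slice rank $r\ge1$, and let $h=\lceil5\ln(2r)\rceil$. Then $|L(T)|\le2q^{hr}$.
\end{lemma}

\begin{proof}
Let $u\in L(T)$. Choose an optimal null triple $(A',B',C')$ with codimensions $x,y,z$ such that $u\in U=(A')^\perp$. Take independent uniform vectors $b_1,\dots,b_h\in B'$, and define
\[
K_i=\{a\in A/A':\overline T(a,b_l,\cdot)=0\text{ for all }1\le l\le i\},\qquad 0\le i\le h.
\]
By Lemma~\ref{lem:full}, the restriction of $\overline T$ to $K_i\times B'\times C'$ is full. Applying \eqref{eq:average} to it shows that, given $b_1,\dots,b_i$, the expected dimension of $K_{i+1}$ is at most $\frac45\dim K_i$. Therefore
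\[
\mathbb{E}\dim K_h\le(4/5)^h\,r\le1/2,
\]
and $K_h=0$ with probability at least $1/2$. In that event the linear map
\[
(C')^h\to U,\qquad(c_1,\dots,c_h)\mapsto\sum_{i=1}^h\mu_T(b_i,c_i)
\]
is surjective, so it takes the value $u$ on a fraction $q^{-x}$ of its domain.

Now choose all $h$ pairs $(b_i,c_i)$ uniformly and independently in $B\times C$. They all lie in $B'\times C'$ with probability $q^{-h(y+z)}$. Hence
\[
\Pr\Bigl[\,\sum_{i=1}^h\mu_T(b_i,c_i)=u\Bigr]\ge\tfrac12\,q^{-h(y+z)-x}\ge\tfrac12\,q^{-hr}.
\]
These events are disjoint for distinct $u\in L(T)$, which proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $n=hr+1$. If $\dim A>n$, then $L(T)\ne A^*$ by Lemma~\ref{lem:count}. As in Lemma~\ref{lem:cube}, we can pass to hyperplanes until all three dimensions are at most $n$. This proves the first assertion.

For the second, fix $r$ and consider the statement that every $n\times n\times n$ tensor of slice rank $r$ has an $r\times r\times r$ restriction of slice rank $r$. It is a first-order sentence in the language of rings, and by Theorem~\ref{thm:main} it holds in all infinite fields. By the compactness theorem it holds in all sufficiently large finite fields. The first assertion reduces every other format to this one.
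\end{proof}

\section{Proof of Theorem~\ref{thm:higher}}

For the upper bound we replace dominance by a spanning argument.

\begin{proof}[Proof of Theorem~\ref{thm:higher}(a)]
Let $T$ be a $k$-tensor of slice rank $r$, and define $\mu(v_2,\dots,v_k)=T(\cdot,v_2,\dots,v_k)$. For $1\le x\le r$, let
\[
\mu^{(x)}\colon(V_2\times\dots\times V_k)_\K^{\,x}\to(V_1^*)_\K
\]
be the sum of $x$ copies of $\mu$ in separate variables.

Take an optimal null tuple for which $U=W_1^\perp$ has dimension $x\ge1$. The values of $\mu$ on $W_2\times\dots\times W_k$ span $U$, since otherwise $W_1$ could be enlarged. This set of values is closed under scalar multiplication, also over $\K$. So $\mu^{(x)}$ maps $(W_2\times\dots\times W_k)_\K^{\,x}$ onto $U_\K$. This subspace of the domain has codimension $x(r-x)$. Hence the fibre of $\mu^{(x)}$ over any point of $U$ has codimension at most
\[
x(r-x)+x\le e,\qquad\text{where }e=\lfloor(r+1)^2/4\rfloor.
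\]
Applying Lemma~\ref{lem:fibres} to the $r$ maps $\mu^{(x)}$ shows that the closure of $L(T)$ has dimension at most $e$. We conclude by passing to hyperplanes as in Lemma~\ref{lem:cube}.
\end{proof}

For the lower bound, let $k\ge5$ and let $\F$ be any field. Let $E=\F^5$ and $M=\F^9$, and let $A=(\Lambda^2E)^*$ be the $10$-dimensional space of alternating forms on $E$. Let
\[
I(m,z)=\sum_{l=1}^9m_l\,z_{1,l}\cdots z_{k-4,l},\qquad m\in M,\quad z=(z_1,\dots,z_{k-4})\in M^{k-4},
\]
be the diagonal tensor of order $k-3\ge2$. It has slice rank $9$ \cite{Tao}. Define a $k$-tensor $P$ on $A\times(E\oplus M)^3\times M^{k-4}$ by
\begin{multline*}
P\bigl(\omega,(v_1,w_1),(v_2,w_2),(v_3,w_3),z\bigr)\\
=\omega(v_2,v_3)\,I(w_1,z)+\omega(v_3,v_1)\,I(w_2,z)+\omega(v_1,v_2)\,I(w_3,z).
\end{multline*}

\begin{lemma}\label{lem:example}
We have $\SR(P)=9$ and $L(P)=A^*$.
\end{lemma}

\begin{proof}
For every hyperplane $H\subset E$, the tuple
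\begin{equation}\label{eq:tuple}
\bigl((\Lambda^2H)^\perp,\ H\oplus M,\ H\oplus M,\ H\oplus M,\ M,\dots,M\bigr)
\end{equation}
is null and has cost $6+3=9$. An alternating $5\times5$ matrix has rank at most four, so every element of $A^*=\Lambda^2E$ lies in $\Lambda^2H$ for some $H$. Both assertions therefore follow once we show that $\SR(P)\ge9$.

Suppose that $(A',B_1,B_2,B_3,Z_1,\dots,Z_{k-4})$ is a null tuple of cost at most $8$. Let $E_i$ be the projection of $B_i$ to $E$ and let $d_i=\dim E_i$. Then $\codim B_i\ge5-d_i$.

The tuple $(B_1\cap M,Z_1,\dots,Z_{k-4})$ of subspaces of $M$ has cost at most $8$, so it is not null for $I$. Choose $w_1\in B_1\cap M$ and $z\in\prod_lZ_l$ with $I(w_1,z)\ne0$. Evaluating $P$ at $(0,w_1)\in B_1$ and this $z$ shows that every $\omega\in A'$ vanishes on $E_2\times E_3$. By symmetry, $A'$ annihilates $E_i\wedge E_j$ for all $i\ne j$.

Number the three spaces so that $d_1\ge d_2\ge d_3$. Let $g=\dim(E_1\cap E_2)\le d_2$. Extending a basis of $E_1\cap E_2$ to bases of $E_1$ and $E_2$ shows that $\dim(E_1\wedge E_2)=d_1d_2-\binom{g+1}{2}$. The cost of the tuple is therefore at least
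\[
d_1d_2-\binom{d_2+1}{2}+15-d_1-2d_2.
\]
If $d_2=0$, this is at least $10$. If $d_2\ge1$, it is nondecreasing in $d_1$, so it is at least $\binom{d_2}{2}+15-3d_2$. For $d_2=1,\dots,5$ this takes the values $12,10,9,9,10$. In every case the cost exceeds $8$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}(b)]
Gowers \cite{Gowers} proved that $\SR(S\oplus S')=\SR(S)+\SR(S')$ for $k$-tensors over any field. Direct sums of optimal null tuples are therefore optimal, and $L(S\oplus S')\supseteq L(S)\times L(S')$.

Write $r=9t+j$ with $0\le j\le8$. Let $T$ be the direct sum of $t$ copies of $P$ and $j$ nonzero tensors of format $1\times\dots\times1$. By Lemma~\ref{lem:example}, we have $\SR(T)=r$ and $L(T)=V_1^*$, where $\dim V_1=10t+j=\lfloor10r/9\rfloor$. Any linear map to $V_1$ from a space of smaller dimension has its image in a hyperplane. By Lemma~\ref{lem:hyperplane}, the corresponding restriction has slice rank less than $r$.
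\end{proof}

The example shows that the dominance in Lemma~\ref{lem:image} fails in order at least five. The tensor induced by \eqref{eq:tuple} is full. Yet each value of its multilinear map lies in $\Lambda^2\langle v_1,v_2,v_3\rangle$ and is thus decomposable, so the image is contained in the Pl\"ucker quadric of $\Lambda^2H$.

\section{Open problems}

\begin{enumerate}
\item Over infinite fields, the identity $N_k(r,\F)=r$ holds for all $r$ when $k\le3$, and fails for $r\ge9$ when $k\ge5$. Does it hold for $k=4$? Is $N_k(r,\F)$ linear in $r$ for every fixed $k$?
\item Is $N_3(r,\F_q)=r$ for every finite field, or at least $N_3(r,\F_q)=O(r)$?
\item Does the analogue of Theorem~\ref{thm:main} hold for partition rank in every order? The tensor $P$ is not an obstruction in itself, since its partition rank is at most three.
\end{enumerate}

\end{document}
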